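\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\N{\mathcal{N}}
\def\SS{\mathcal{S}}
\def\fb{\mathfrak{b}}
\def\fF{\mathfrak{F}}
\def\kk{\mathsf{k}}
\def\mm{\mathsf{m}}
\def\X{\mathbf{X}}
\def\la{\lessapprox}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Long time stability of Hartree multisolitons]{Long time stability of hyperbolic multisolitons of the gravitational Hartree equation with arbitrary masses and velocities}
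\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that widely separated sums of ground states of the three-dimensional gravitational Hartree equation with distinct velocities are orbitally stable in $H^1$ for times longer than any power of the inverse size of the perturbation. The number of solitons, their masses and their relative speeds are arbitrary, and no spectral hypothesis is made. On these time scales, this answers the hyperbolic case of a question of Wu \cite{Wu}. The main step shows that a small solution nearly conserves its entire momentum distribution, even though it may contain many small solitons.
\end{abstract}

\keywords{Hartree equation, multisoliton, orbital stability, interaction Morawetz estimate}
\subjclass[2020]{Primary: 35B35. Secondary: 35Q55}
\maketitle

\section{Introduction}

\subsection{Background}
The mean field dynamics of bosons that attract one another by Newton's law is described by the gravitational Hartree equation
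\begin{equation}\label{hartree}
iu_t+\Delta u-\phi_{|u|^2}u=0,\qquad \phi_{|u|^2}=-\frac1{4\pi|x|}*|u|^2,\qquad (t,x)\in\R\times\R^3.
\end{equation}
Solutions with data in $H^1$ are global \cite{Caz}. They conserve the mass $\|u\|_2^2$ and the energy
\[
E(u)=\int|\nabla u|^2+\frac12\int\phi_{|u|^2}|u|^2 .
\]
Let $Q$ be the positive radial solution of $\Delta Q-\phi_{Q^2}Q=Q$ \cite{Lieb}. It is smooth and decays exponentially together with its derivatives. With $Q_\omega(x)=\omega Q(\sqrt\omega x)$, the function $e^{i(\omega-|\beta|^2)t+i\beta\cdot x}Q_\omega(x-2\beta t)$ is a soliton of mass $\sqrt\omega\|Q\|_2^2$ and velocity $2\beta$. A single soliton is orbitally stable \cite{CL}, and its linearization is nondegenerate \cite{Len}.

Distant solitons move like Newtonian point masses; see \cite{FTY} for the point particle limit. Krieger, Martel and Rapha\"el \cite{KMR} constructed two-solitons along hyperbolic and parabolic Kepler orbits. Wu \cite{Wu} constructed $m$-solitons along expansive orbits of the $m$-body problem, with arbitrary masses in the hyperbolic case, where the limiting velocities are distinct. Four-dimensional analogues are in \cite{GSW,SW}. For bounded Kepler orbits of size $r_0$, Wu \cite{Wu2} proved stability of well prepared two-solitons up to times of order $r_0^2$.

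\subsection{The stability problem}
The first question left open in \cite{Wu} is whether the multisolitons are stable. The localized energy used in their construction controls the squared norm $\|\varepsilon\|_{H^1}^2$ of a perturbation, but its time derivative is only $O(t^{-1}\|\varepsilon\|_{H^1}^2)$. This allows the perturbation to be multiplied by a fixed constant each time the distance between the solitons doubles.

Martel, Merle and Tsai removed such a loss by monotonicity formulas, first for gKdV \cite{MMT1} and then for NLS \cite{MMT2}. The second result needs large relative speeds and a nonlinearity that is flat at zero. The asymptotic stability theorems \cite{Per,RSS} need flatness as well as spectral hypotheses. In our setting there are three obstacles.
\begin{itemize}
\item Moving mass from a light soliton to a heavy one releases energy. At small relative speed, the conservation laws do not forbid such a transfer.
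\item The Coulomb field of a soliton has infinitely many bound states, so a perturbation need not leave the soliton.
\item There are solitons of arbitrarily small $H^1$ norm, so the part that leaves need not disperse.
\end{itemize}

\subsection{The main result}
We show that the perturbation is not amplified on any polynomial time scale.

\begin{thm}\label{main}
Let $m\ge2$, $\omega_1,\dots,\omega_m>0$, and let $\beta_1,\dots,\beta_m\in\R^3$ be distinct. Let $c_*>0$, $K\ge1$ and $0<\nu<\frac12$. There is $\delta_0>0$ such that the following holds for $0<\delta<\delta_0$. Suppose $x_1,\dots,x_m\in\R^3$ satisfy
\begin{equation}\label{sep}
|x_j-x_k+2(\beta_j-\beta_k)t|\ge c_*(\delta^{-1}+t),\qquad \forall t\ge0,\ j\ne k,
\end{equation}
and $u$ is an $H^1$ solution of \eqref{hartree} such that, for some $\gamma_j^0\in\R$,
\[
\Big\|u(0)-\sum_{j=1}^m e^{i\gamma_j^0+i\beta_j\cdot x}Q_{\omega_j}(x-x_j)\Big\|_{H^1}\le\delta .
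\]
Then there are phases $\gamma_j(t)$ and $C^1$ curves $X_j(t)$ such that, for $0\le t\le\delta^{-K}$,
\[
\Big\|u(t)-\sum_{j=1}^m e^{i\gamma_j(t)+i\beta_j\cdot x}Q_{\omega_j}(x-X_j(t))\Big\|_{H^1}+\sum_{j=1}^m|\dot X_j(t)-2\beta_j|\le\delta^{1-\nu}.
\]
\end{thm}

By \cite[Section 3.1]{Wu}, each hyperbolic multisoliton constructed there is, at time $T$, within $O(T^{-1/2})$ of a sum of solitons with the limiting masses and velocities. Taking $\delta=CT^{-\mu}$ gives the following.

\begin{cor}
Let $U$ be a hyperbolic multisoliton of \cite{Wu}, and let $0<\mu'<\mu\le\frac12$ and $K\ge1$. If $T$ is large and $\|u(T)-U(T)\|_{H^1}\le T^{-\mu}$, then for $T\le t\le T^K$ the solution $u(t)$ is within $T^{-\mu'}$ in $H^1$ of a sum of solitons with the limiting masses and velocities of $U$.
\end{cor}

The central estimate of the proof is already of interest when there are no large solitons.

\begin{thm}\label{small}
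Let $a\in C_c^\infty(\R^3)$ and $K\ge1$. There is $c>0$ such that, if $\delta$ is small and $\|u(0)\|_{H^1}\le\delta$, then
\[
\Big|\int a(\xi)\big(|\hat u(t,\xi)|^2-|\hat u(0,\xi)|^2\big)\,d\xi\Big|\le\delta^{2+c},\qquad |t|\le\delta^{-K}.
\]
\end{thm}

\begin{rmk}\

1. The perturbation in Theorem \ref{main} is an arbitrary small element of $H^1$. Condition \eqref{sep} also allows the solitons to approach each other before they separate.

2. We do not prove stability for all time. The proof has errors of size $O(\delta^n)$ per unit time, for any fixed $n$. They come from the tails of matter that stays bound, and we do not know how to sum them over an infinite interval. Parabolic motions are not considered.

3. Theorem \ref{small} should be compared with the work of Ifrim and Tataru \cite{IT} on one-dimensional focusing cubic flows, where small solitons limit the estimates to a fixed power of $\delta^{-1}$. We go beyond every power by using the exact conservation of momentum inside each group of small solitons.
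\end{rmk}

Here is the idea of the proof. A soliton can lose mass only if it receives energy. Since the total mass is conserved, it suffices to show that no soliton receives energy in its own rest frame. Slow matter carries little energy. A fast wave that hits a soliton has small angular momentum, so by the uncertainty principle it arrives from a wide range of directions. Traced backwards, most of it misses the other solitons and comes from the initial perturbation.

This reasoning requires that the small matter cannot accelerate or refocus itself. To prove it, we replace a smooth function of the momentum by a piecewise affine one whose corners avoid the momenta where mass concentrates. When mass approaches a corner, the corner moves by a martingale step. Convexity controls the quadratic variation of this martingale, and a bilinear estimate controls the interactions across the corner. Each of the two bounds improves the other.

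Several ingredients are borrowed. The bilinear estimate is an interaction Morawetz estimate \cite{PV,CGT}, used with corrected frequency localized densities as in \cite{IT}. Convex functions adapted to clusters were introduced, in position space, by Graf \cite{Graf}. The martingale step is that of Chacon and Walsh \cite{CW}. Propagation observables are used as in \cite{SS}, and the coercivity argument is Weinstein's \cite{Wei}.

In Section \ref{sec red} we reduce Theorem \ref{main} to two propositions. Section \ref{sec self} treats the self-interaction of the small matter and proves Theorem \ref{small}. Section \ref{sec prop} shows that fast matter streams freely, and Section \ref{sec energy} bounds the energy received by each soliton.

\section{Reduction of the problem}\label{sec red}

\subsection{Notation}
Throughout, $\delta$ is small and
\[
L=\log(1/\delta),\qquad Z=\delta^{-400K},\qquad M=\delta^{2-\nu},\qquad \tau=\delta^{-1}+t .
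\]
Constants may depend on the parameters fixed in Theorem \ref{main} and on the exponents of the fixed powers of $\delta$ that we introduce. They do not depend on $\delta$, $x_j$ or $u$. We write $A\la B$ for $A\le CL^CB$, and $O(M^{1+})$ for a quantity that is $O(M\delta^c)$ for some $c>0$. A term is \emph{negligible} if it is $O(Z^{-1/10})$ at each time.

Fix a smooth nondecreasing $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, with $\sqrt{1-\chi^2}$ smooth. Put
\[
D=-i\nabla,\qquad T_N=\chi(|D|/N)D,\qquad \|f\|_\varrho^2=\int\varrho|f|^2,\qquad \sigma=1-1/L,\qquad \phi=\phi_{|u|^2}.
\]

\subsection{The bootstrap}
Let $d(t)$ be the $H^1$ distance from $u(t)$ to the set of sums $\sum e^{i\gamma_j+i\beta_j\cdot x}Q_{\omega_j}(x-y_j)$ with $|y_j-x_j-2\beta_jt|\le M^{1/4}\tau$. We assume
\begin{equation}\label{boot}
d(t)^2\le M\quad\text{on } I=[0,T],\qquad T\le\delta^{-K}.
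\end{equation}
By the implicit function theorem, the condition $\int\nabla(Q_{\omega_j}^2)(x-X_j)|u|^2dx=0$ defines a $C^1$ curve $X_j(t)$ near the $j$-th center. Differentiating it and using the continuity equation, we find
\begin{equation}\label{dec}
u=\sum_j e^{i\gamma_j+i\beta_j\cdot x}Q_{\omega_j}(x-X_j)+\varepsilon,\qquad \|\varepsilon\|_{H^1}+\sum_j|\dot X_j-2\beta_j|\lesssim\sqrt M .
\end{equation}
Up to constants, this setting is Galilean invariant. Define
\[
\varrho_j=\langle x-X_j\rangle^{-\sigma},\quad \Phi_j=1-\chi\Big(\frac{100|x-X_j|}{c_*\tau}\Big),\quad \chi_{j,R}=\chi\Big(\frac{|x-X_j|}R\Big),\quad v_R=u\prod_j\chi_{j,R}.
\]
If $\delta^{-c}\le R\le\delta^{-1/2}$, then $\|v_R\|_{H^1}^2\lesssim M$. Since $|\frac d{dt}\int\Phi_j|u|^2|\lesssim M/\tau$, we also have
\begin{equation}\label{massvar}
\Big|\int(1-\chi_{j,R}^2)|u|^2(t)-\int(1-\chi_{j,R}^2)|u|^2(0)\Big|\la M .
\end{equation}

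The following two propositions will be proved under \eqref{boot}.

\begin{prop}\label{high}
Fix $\gamma>0$ and let $\delta^{-\gamma}\le N\le Z^{1/10}$. Then
\begin{equation}\label{high1}
\int_I\|T_Nu\|_{\varrho_j}^2dt\la M/N,
\end{equation}
and for $\Sigma\in\{1,\Phi_j\}$ and $t\in I$,
\begin{equation}\label{high2}
\int_0^t\im\int\Sigma\,\overline{T_Nu}\cdot T_N(\phi u)=O(M^{1+}).
\end{equation}
In particular, $\|T_Nu(t)\|_2^2=O(M^{1+})$.
\end{prop}

\begin{prop}\label{energy}
There is a small positive power $R_1$ of $\delta^{-1}$ such that $u_j=(1-\chi_{j,R_1}^2)^{1/2}e^{-i\beta_j\cdot x}u$ satisfies
\[
E(u_j(t))\le E(u_j(0))+O(M^{1+}),\qquad \forall t\in I,\ 1\le j\le m.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} by Propositions \ref{high} and \ref{energy}]
Let $F_j(f)=E(f)+\omega_j\|f\|_2^2$, and let $d_j(f)$ be the $H^1$ distance from $f$ to the translates and phase rotations of $Q_{\omega_j}$. The linearized operators $L_+$ and $L_-$ are coercive in $H^1$ on $\{Q,xQ\}^\perp$ and on $\{2Q+x\cdot\nabla Q\}^\perp$, respectively \cite[Lemma 4.4]{Wu}. As in \cite{Wei}, for small $d_j(f)$ this gives
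\[
c\,d_j(f)^2-C\big(\|f\|_2^2-\|Q_{\omega_j}\|_2^2\big)^2\le F_j(f)-F_j(Q_{\omega_j})\le Cd_j(f)^2 .
\]
We have $d_j(u_j(0))\lesssim\delta$, and $\|u_j(t)\|_2^2=\|Q_{\omega_j}\|_2^2+O(\delta)$ by \eqref{massvar}. Since $\delta^2=O(M^{1+})$, Proposition \ref{energy} yields
\[
c\,d_j(u_j(t))^2\le\omega_j\big(\|u_j(t)\|_2^2-\|u_j(0)\|_2^2\big)+O(M^{1+}).
\]
Divide by $\omega_j$ and sum over $j$. The quantity $\|v_{R_1}\|_2^2+\sum\|u_j\|_2^2$ is the conserved mass, so
\[
\|v_{R_1}(t)\|_2^2+\sum_jd_j(u_j(t))^2\lesssim M\delta^c
\]
for some $c>0$. Thus $u(t)$ differs from a sum of solitons centered within $O(1)$ of the $X_j$ by a function $\varepsilon'$ with $\|\varepsilon'\|_2^2\lesssim M\delta^c$. Proposition \ref{high} with $N=\delta^{-c/4}$ gives
\[
d(t)^2\le\|\varepsilon'\|_{H^1}^2\lesssim N^2\|\varepsilon'\|_2^2+\|T_N\varepsilon'\|_2^2=O(M^{1+}).
\]
This improves \eqref{boot}. By continuity we may take $T=\delta^{-K}$, and the theorem follows from \eqref{dec}.
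\end{proof}

\section{Estimates of the self-interaction}\label{sec self}

This section does not use \eqref{boot}. Fix a unit vector $e$ and write $x=(x_1,x')$ with $x_1=x\cdot e$. The variable dual to $x_1$ is $p$, and the \emph{spectrum} of a function is the support of its Fourier transform in $x_1$. A real function $a(p)$ also denotes the corresponding multiplier, and $f_A=1_Af$ for $A\subset\R$. The scales $\lambda,\ell$ are powers of $2$, and we round without comment. The scale $\lambda$ always lies between two fixed powers of $\delta$.

\subsection{Weighted inequalities}
Put
\[
\kk(s)=|s|^{-\sigma},\qquad W(x)=-\frac1{4\pi}(|x|^2+Z^{-2})^{-1/2},\qquad \N(f)=(W*|f|^2)f .
\]
Since $Z^{1/L}\lesssim1$, we have $|W|+|x||\nabla W|\lesssim\kk(x_1)$. By Hardy's inequality,
\begin{equation}\label{trunc}
\|W*|f|^2-\phi_{|f|^2}\|_\infty\lesssim Z^{-1}\|f\|_{H^1}^2 .
\end{equation}
A weight $\varrho$ on $\R^3$ is \emph{admissible} if its mean on every segment is at most $CL$ times its infimum there. Examples are $1$, $\kk(x_1-s)$ and $\langle x-X\rangle^{-\sigma}$.

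\begin{lem}\label{wt}
The following hold for all admissible $\varrho$, with $J$ and $S$ independent of $\varrho$.
\begin{enumerate}[label=(\arabic*)]
\item $\|af\|_{\varrho^{\pm1}}\la\|a\|_{BV}\|f\|_{\varrho^{\pm1}}$, where $\|a\|_{BV}$ is the supremum plus the total variation.
\item If $a$ is supported in an interval of length $O(\lambda)$, $|a|\lesssim\zeta$ and $|a'|\lesssim\lambda^{-1}$, then $\|a\|_{BV}$ may be replaced by $\zeta^{1/2}$ in (1).
\item If $F$ has spectrum in $\{|p|\gtrsim\ell\}$, then $F=\partial_1J$ with $\|\varrho J\|_1\la\ell^{-1}\|\varrho F\|_1$. The same bound holds in $L^\infty_{x_1}L^1_{x'}$.
\item If $a$ is supported in an interval of length $O(\lambda)$ and $a''$ is a measure of mass $O(\lambda^{-1})$, then $\bar g\,(af)-\overline{ag}\,f=\partial_1J+S$ with
$\|\varrho J\|_1\la\lambda^{-1}\|f\|_\varrho\|g\|_\varrho$ and $\|S\|_1\lesssim Z^{-1}\|f\|_2\|g\|_2$.
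\item If $f$ has spectrum in an interval of length $O(\lambda)$, then $\||W|*|f|^2\|_\infty\la\lambda\|f\|_2^2$, and $|f|^2\,\partial_1W*|f|^2=\dv J$ with $\|\varrho J\|_1\la\lambda\|f\|_2^2\|f\|_\varrho^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On each line, $\varrho^{\pm1}$ has $A_2$ constant $O(L)$. The norm of the Hilbert transform on a weighted $L^2$ space is at most a multiple of the $A_2$ constant \cite{Pet}, and $a$ is a superposition of indicators of half-lines.

(2) Let $\psi(s)=\zeta\lambda\langle\zeta\lambda s\rangle^{-2}$. By Plancherel, $\int|\check a|^2/\psi\lesssim\zeta$. Hence $|af|^2\lesssim\zeta\,\psi*|f|^2$, with convolution in $x_1$, and $\psi*\varrho\la\varrho$. The weight $1/\varrho$ follows by duality.

(3) $J$ is the convolution of $F$ in $x_1$ with a kernel that is $O(\langle\ell s\rangle^{-2})$.

(4) The difference equals $\int\check a(s)[F_s(x)-F_s(x+se)]ds$, where $F_s(x)=\bar g(x)f(x-se)$ and $|\check a(s)|\lesssim\lambda\langle\lambda s\rangle^{-2}$. The range $|s|>Z/\lambda$ gives $S$. In the other range write the bracket as $-\partial_1\int_0^sF_s(x+s'e)ds'$. The mean of $\varrho$ on $[x-se,x]$ is $\la\varrho(x)^{1/2}\varrho(x-se)^{1/2}$, which gives the bound.

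(5) The first bound follows from Bernstein's inequality in $x_1$. For a test function $\Sigma$,
\[
\int\Sigma|f|^2\,\partial_1W*|f|^2=\frac12\iint(\Sigma(x)-\Sigma(z))\,\partial_1W(x-z)|f(x)|^2|f(z)|^2 .
\]
Writing $\Sigma(x)-\Sigma(z)$ as the integral of $\nabla\Sigma$ along $[z,x]$ defines $J$. Its bound follows from admissibility and $|x||\nabla W|\le|W|$.
\end{proof}

\subsection{The main estimate}
Let $I$ be a time interval and let $v\in C(I;H^1)$, $\|v\|_{H^1}\lesssim1$, solve
\begin{equation}\label{veq}
iv_t+\Delta v=\N(v)+G_0+\sum_{k\ge1}G_k,\qquad\|G_0\|_2\lesssim Z^{-1}.
\end{equation}
The sum has at most $m$ terms, which we call \emph{sinks}. Later they will describe the large solitons. Each sink has a curve $X_k(t)$, a weight $\varrho_k=\langle x-X_k\rangle^{-\sigma}$ and a number $b_k=O(1)$. We assume that for a positive power $\eta_0$ of $\delta$ (up to a power of $L$), a number $\mm\le1$ and a function $\E(t)\ge Z^{-1}$:
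\begin{enumerate}[label=(H\arabic*)]
\item $\|v_A\|_{\varrho_k}^2+\|(G_k)_A\|_{1/\varrho_k}^2\le\E$ for every interval or half-line $A$ with $\dist(A,b_k)\ge\eta_0$;
\item $\|\langle x-X_k\rangle G_k\|_2\|v\|_2\le\eta_0^4\mm$ and $|\dot X_k\cdot e-2b_k|\le\eta_0$;
\item $2\im\int\bar vG_k=-\dot m_k$ for a function $m_k(t)\in[\mm,3\mm]$.
\end{enumerate}
If there are no sinks, we take $\eta_0=0$ and $\E=Z^{-1}$.

To account for the mass stored in a sink, fix a real $g$ with $\|g\|_2=1$ and $\hat g\in C_c^\infty(-1,1)$, and let $g_k(t,s)=\eta_0\,g(\eta_0(s-X_k\cdot e))^2$. For intervals $A,B$ define
\[
\rho_A(s)=\int|v_A(s,x')|^2dx'+\mm\sum_{b_k\in A}g_k(s),\qquad \B(A,B)=\iint\kk(s-s')\rho_A(s)\rho_B(s')\,ds\,ds' .
\]
We measure the interaction between different momenta near $c\in\R$ by
\begin{gather*}
\fb_\ell^C(c)=\sup\big\{\B(A,B):A,B\subset[c-C\ell,c+C\ell],\ \dist(A,B)\ge\ell/C\big\},\\
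\fF^C_\lambda(c)=\sum_{\ell\ge\lambda}\fb_\ell^C(c).
\end{gather*}
These are functions of $t$. The $H^1$ bound gives $\fb_\ell^C\la\langle\ell\rangle^{-2}$. By Lemma \ref{wt}(1), $\B(A',B')\la\B(A,B)$ if $A'\subset A$ and $B'\subset B$.

\begin{lem}\label{trans}
Let $I_1,\dots,I_4\subset[c-2\ell,c+2\ell]$ be intervals of length at most $\ell/100$, two of which are at distance at least $\ell/2$. Let $v_i=v_{I_i}$ and $F=\overline{a_2v_2}\;a_1[v_1\,W*(v_3\bar v_4)]$. If the spectrum of $F$ meets $\{|p|\le\ell/100\}$, then
\[
\|F\|_1\la\|a_1\|_{BV}\|a_2\|_{BV}\,\fb_\ell^{100}(c).
\]
\end{lem}

\begin{proof}
Normalize $a_1,a_2$. For $z\in\R^3$, Lemma \ref{wt}(1) with $\varrho=\kk(x_1-z_1)$ gives
\[
\|\overline{a_2v_2}\,a_1[W(\cdot-z)v_1]\|_1\la\|v_1\|_\varrho\|v_2\|_\varrho .
\]
Integrating against $|v_3v_4|(z)$ and applying Cauchy--Schwarz in two ways,
\[
\|F\|_1^2\la\min\big\{\B(I_1,I_4)\B(I_2,I_3),\ \B(I_1,I_3)\B(I_2,I_4)\big\}.
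\]
The centers $p_i$ of the intervals satisfy $|p_1-p_2+p_3-p_4|\le3\ell/100$. If $|p_1-p_4|\ge\ell/10$, both pairs in the first product are separated by $\ell/100$. Otherwise $|p_2-p_3|\le13\ell/100$, so $|p_1-p_3|$ and $|p_2-p_4|$ exceed $\ell/4$, and we use the second product.
\end{proof}

\begin{defn}
The pair $(c,\lambda)$ is \textbf{$(\kappa,n)$-light} on $I$ if
\[
\int\rho_{[c-L^n\lambda,\,c+L^n\lambda]}\,ds\le\kappa\lambda\ \text{ on } I,\qquad \lambda+|c-b_k|\ge L^n\eta_0\ \text{ for all }k.
\]
A real function $\alpha(p)$ is \textbf{adapted} to $(c,\lambda)$ if $\supp\alpha\subset[c-\lambda,c+\lambda]$, $|\alpha^{(i)}|\lesssim_i\lambda^{-i}$, and $\dist(\supp\alpha',b_k)\gtrsim\lambda$ for all $k$.
\end{defn}

For such $\alpha$, put $A^*=[c-2^{9}\lambda,c+2^{9}\lambda]$ and $w=v_{A^*}$. The nonlinear source in the continuity equation for $|\alpha v|^2$ is
\[
n_\alpha=2\im\big(\overline{\alpha v}\;\alpha\N(v)\big).
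\]
Let $\|\Sigma\|_*=\|\Sigma\|_\infty+\int\sup_{x'}|\partial_1\Sigma|\,dx_1$. If $S$ is an integrable function of time plus finitely many Dirac masses in time, $[S]$ denotes its total variation in the norm dual to $\|\cdot\|_*$. Note that $[S]\le\|S\|_{L^1_{t,x}}$.

\begin{prop}\label{key}
For each $c_0>0$ there are $n_0$, $C_0$ and a positive power $\zeta$ of $\delta$, with $n_0$, $C_0$ and the exponent depending only on $c_0$ and $K$, such that the following holds. If $(c,\lambda)$ is $(\kappa,n_0)$-light on $I$, $\kappa\le\delta^{c_0}$, and $\alpha$ is adapted, then
\[
n_\alpha=\partial_tr+\dv J+S,
\]
where at each time and for every admissible $\varrho$,
\begin{equation}\label{rJ}
\begin{gathered}
\|\varrho r\|_1+\lambda^{-1}\|\varrho(J_1-2cr)\|_1\la\zeta^{1/2}\|w\|_\varrho^2,\\
\|\varrho J\|_1\la\zeta^{1/2}\|w\|_\varrho\big(\|\nabla w\|_\varrho+\lambda\|w\|_\varrho\big),
\end{gathered}
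\end{equation}
and
\begin{equation}\label{Sbd}
[S]\la\zeta\kappa\lambda+\int_I\big(\zeta^{1/2}\E+\fF^{C_0}_\lambda(c)+Z^{-1}\big)dt .
\end{equation}
\end{prop}

The function $r$ will be a finite sum of products of $H^1$ functions, continuous in time except for finitely many jumps. The point of \eqref{Sbd} is that it contains no interaction between nearly equal momenta. Such interactions persist for all time inside a small soliton.

\subsection{A bilinear estimate}
We first show how a decomposition of this form controls $\B$.

\begin{lem}\label{mor}
Let $|c-\tilde c|\ge2^{12}\lambda$, and assume $\lambda+|c-b_k|$ and $\lambda+|\tilde c-b_k|$ are at least $L\eta_0$. Let $\alpha,\tilde\alpha$ be adapted to $(c,\lambda),(\tilde c,\lambda)$, equal to $1$ on intervals $A,\tilde A$, and equal to $0$ or $1$ at each $b_k$. Suppose $n_\alpha,n_{\tilde\alpha}$ have decompositions as above satisfying \eqref{rJ}. Let $\mu,\tilde\mu\lesssim1$ bound the masses of $\rho_{A^*},\rho_{\tilde A^*}$ on $I$. Then
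\begin{multline*}
\int_I\B(A,\tilde A)\la\lambda^{-1}\Big(\mu\tilde\mu+\mu[\tilde S]+\tilde\mu[S]+(\mu+\tilde\mu)\int_I\E\Big)\\
+(\zeta^{1/2}+\eta_0)\int_I\B(A^*,\tilde A^*)+Z^{-1}|I| .
\end{multline*}
\end{lem}

Since there are at most $m$ sinks, such an $\alpha$ exists for $A=[c-\lambda/2,c+\lambda/2]$.

\begin{proof}
Let $\kk_Z=\kk1_{[-Z,Z]}$ and
\begin{gather*}
\rho^0=\int|\alpha v|^2dx'+\sum_k\alpha(b_k)m_kg_k,\\
j^0=2\im\int\overline{\alpha v}\,\partial_1(\alpha v)\,dx'+\sum_k\alpha(b_k)m_k(\dot X_k\cdot e)g_k .
\end{gather*}
The $k$-th sink contributes $h_k+\alpha(b_k)\dot m_kg_k$ to $\partial_t\rho^0+\partial_sj^0$, where $h_k=2\im\int\overline{\alpha v}\,\alpha G_k\,dx'$. The function $\alpha$ is constant on $[b_k-2\eta_0,b_k+2\eta_0]$. If $\alpha(b_k)=0$, then $\|h_k\|_1\la\E$ by (H1). If $\alpha(b_k)=1$, then $\lambda\ge\eta_0$, and (H1) and (H3) give $|\int h_k+\dot m_k|\la\E$. In this case write $h_k-(\int h_k)g_k=\partial_sj_k$. By (H2), $|j_k|\lesssim\eta_0^3\mm\langle s-X_k\cdot e\rangle^{-1}$, so
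\begin{equation}\label{jk}
\kk_Z*|j_k|\la\eta_0\lambda\;\kk*\rho_{A^*}.
\end{equation}
Thus $\rho=\rho^0-\int r\,dx'$ and $j=j^0-\int J_1dx'-\sum j_k$ satisfy a continuity equation whose source has norm $\la[S]+\int\E$. Define $\tilde\rho,\tilde j$ in the same way.

Let $\mathsf K$ be the odd primitive of $\kk_Z$. Then $\|\mathsf K\|_\infty+\|\kk_Z\|_1\la1$, so $\|\mathsf K*\tilde\rho\|_*\la\tilde\mu$. Differentiating $\iint\mathsf K(s-s')\rho(s)\tilde\rho(s')$ in time gives
\[
\Big|\int_I\iint\kk_Z(s-s')\big(j(s)\tilde\rho(s')-\rho(s)\tilde j(s')\big)\Big|\la\mu\tilde\mu+\mu[\tilde S]+\tilde\mu[S]+(\mu+\tilde\mu)\int_I\E .
\]

Suppose $c>\tilde c$. The pair $(\rho^0,j^0)$ is the density and current of a Hilbert space valued function $f(s)$ with spectrum in $[c-\lambda,c+\lambda]$. Its components are $\alpha v(s,\cdot)$ and, for $\alpha(b_k)=1$, the functions $(m_k\eta_0)^{1/2}e^{is\dot X_k\cdot e/2}g(\eta_0(s-X_k\cdot e))$. For each $z$, the function $f\otimes\overline{\tilde f(\cdot-z)}$ has spectrum in $\{p\ge(c-\tilde c)/2\}$. By Plancherel,
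\[
\int\big(j^0(s)\tilde\rho^0(s-z)-\rho^0(s)\tilde j^0(s-z)\big)ds\ge(c-\tilde c)\int\rho^0(s)\tilde\rho^0(s-z)\,ds .
\]
Integrated against $\kk_Z(z)$, the last integral controls $\B(A,\tilde A)$ up to a power of $L$ and an error $O(Z^{-1})$. For the terms containing a correction, write
\[
j\tilde\rho-\rho\tilde j=(j-2c\rho)\tilde\rho-\rho(\tilde j-2\tilde c\tilde\rho)+2(c-\tilde c)\rho\tilde\rho .
\]
By \eqref{jk} and \eqref{rJ} with the weights $\kk(x_1-s')$, they contribute $\la(c-\tilde c)(\zeta^{1/2}+\eta_0)\B(A^*,\tilde A^*)$. Divide by $c-\tilde c$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let $\epsilon=\delta^{c_0/2}$, choose $N_0\ge1$ with $\epsilon^{N_0}\le Z^{-1}$, and set
\[
\zeta=\epsilon^{1/(4N_0+4)},\qquad\kappa_n=\epsilon\zeta^{2n},\qquad\epsilon_n=\epsilon^n+Z^{-1},\qquad C(n)=100+5n .
\]
For $0\le n\le N_0$ we consider two statements, each on an arbitrary time interval $I$.
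\begin{itemize}
\item[$(\mathbf B_n)$] If $(c,\lambda)$ is $(\kappa,2n+1)$-light and $\kappa\le\kappa_{2n+1}$, then for every fixed $C$,
\[
\int_I\fb^C_\lambda(c)\la\kappa^2\lambda+\int_I\big(\kappa\E+\kappa\fF_\lambda^{C(n)}(c)+\epsilon_n\big).
\]
\item[$(\mathbf D_n)$] If $(c,\lambda)$ is $(\kappa,2n+2)$-light and $\kappa\le\kappa_{2n+2}$, then the conclusion of Proposition \ref{key} holds with $C(n)+4$ and $\epsilon_n$ in place of $C_0$ and $Z^{-1}$.
\end{itemize}
Statement $(\mathbf B_0)$ is trivial, and $(\mathbf D_{N_0})$ is the proposition.

\begin{proof}[Proof that $(\mathbf D_n)$ implies $(\mathbf B_{n+1})$]
Cover $[c-C\lambda,c+C\lambda]$ by intervals of length $\lambda'=\lambda/C'$, with $C'$ large. For each of their centers $c'$, the pair $(c',\lambda')$ is $(C'\kappa,2n+2)$-light, and
\[
\fF^{C(n)+4}_{\lambda'}(c')\lesssim\fF_\lambda^{C(n+1)}(c)+\fb_\lambda^{C''}(c)
\]
for some $C''$ depending on $C$. Applying Lemma \ref{mor} to the separated pairs gives
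\[
\int_I\fb_\lambda^C(c)\la\kappa^2\lambda+\int_I\big(\kappa\E+\kappa\fF_\lambda^{C(n+1)}(c)+\epsilon_{n+1}\big)+(\zeta^{1/2}+\eta_0+\kappa)\int_I\fb_\lambda^{C''}(c).
\]
The last coefficient is at most a fixed positive power of $\delta$. Iterate a fixed number of times, and finish with $\fb\la1$.
\end{proof}

\begin{proof}[Proof that $(\mathbf B_n)$ implies $(\mathbf D_n)$]
Let $\fF=\fF_\lambda^{C(n)+4}(c)$. We write $F\equiv F'$ if at each time
\[
F-F'=\dv J+S,\qquad\|\varrho J\|_1\la\kappa\lambda\|w\|_\varrho^2,\qquad\|S\|_1\la\fF+Z^{-1}.
\]
Such terms are acceptable in \eqref{rJ} and \eqref{Sbd}. Put $\SS(a)=2\im(\overline{aw}\,\N(w))$, which is linear in $a$.

\emph{Step 1: localization.} Suppose $a_1,a_2$ satisfy the hypothesis of Lemma \ref{wt}(4) and are supported in $[c-2\lambda,c+2\lambda]$. Then
\begin{equation}\label{loc}
\overline{a_2v}\;a_1\N(v)\equiv\overline{a_2w}\;a_1\N(w)\equiv\overline{a_1a_2w}\;\N(w).
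\end{equation}
For the first relation, write $\N(v)-\N(w)$ as the sum of $\N(v_{[c-2\ell,c+2\ell]})-\N(v_{[c-\ell,c+\ell]})$ over $\ell\ge2^9\lambda$, and split each factor into intervals of length $\ell/100$. In every term one interval lies outside $(c-\ell,c+\ell)$, and the spectrum of the term lies in $\{|p|\le4\lambda\}$. So Lemma \ref{trans} applies. The second relation follows from Lemma \ref{wt}(4) and (5).

In particular $n_\alpha\equiv\SS(\alpha^2)$. Applying a partition of unity to $(\alpha^2)'$, we write $\alpha^2$ as a linear combination of $O(1)$ steps with bounded coefficients. Here a \emph{step} is a function $a$, smooth at scale $\lambda$, that equals $0$ to the left and $1$ to the right of an interval $\Gamma$, where $|\Gamma|\sim\lambda$, $3\Gamma\subset[c-2\lambda,c+2\lambda]$ and $\dist(3\Gamma,b_k)\gtrsim\lambda$. It suffices to decompose $\SS(a)$ for one step. Note that
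\[
a(p)=\int a''(y)(p-y)_+dy,\qquad \dist(3\Gamma,b_k)\gtrsim L^{2n+2}\eta_0 .
\]

\emph{Step 2: a single corner.} We claim that for $y\in2\Gamma$,
\begin{equation}\label{corner}
\lambda^{-1}\SS((p-y)_+)\equiv S_y,\qquad\|S_y\|_1\la\lambda^{-1}\sum_{\lambda/Z\le\ell<\lambda}\ell\,\fb_\ell^{100}(y).
\end{equation}
Split $w=w^++w^-$ according to the sign of $p-y$, and expand the quartic expression. The term containing only $w^-$ vanishes. The term containing only $w^+$ is $\lambda^{-1}(W*|w^+|^2)\,\partial_1|w^+|^2$, which is $\equiv0$ by Lemma \ref{wt}(5). This is where conservation of momentum enters.

In the mixed terms, restrict all four factors to $[y-\ell,y+\ell]$ and telescope over the $O(L)$ scales $\lambda/Z\le\ell\lesssim\lambda$. The initial term is $O(Z^{-1})$ in $L^1$. Each difference is a sum of $O(1)$ terms as in Lemma \ref{trans}, because it has intervals on both sides of $y$, one of them outside $(y-\ell,y+\ell)$. The multiplier has $BV$ norm $O(\ell/\lambda)$. If the spectrum of a term meets $\{|p|\le\ell/100\}$, we use Lemma \ref{trans}. Otherwise the term is $\equiv0$ by Lemma \ref{wt}(3) and (5). This proves \eqref{corner}.

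\emph{Step 3: moving the corners.} Let $\mu_t(A)=\|v_{A\cap3\Gamma}(t)\|_2^2$. This measure has mass at most $\kappa\lambda$. Put $\kappa'=C_1\kappa/\zeta$, with a large constant $C_1$. Choose a partition $(t_i)$ of $I$ so fine that $\mu_t$ varies by at most $\kappa'\lambda/Z$ in total variation on each piece.

Call a dyadic interval $A$ \emph{heavy} at $t_i$ if $|A|\ge\lambda/Z$ and $\mu_{t_i}(A)>\kappa'|A|$. Let $\Omega_i$ be the union of the interiors of the triples $3A$ of heavy intervals. The maximal heavy intervals are disjoint, so $|\Omega_i|\le\zeta\lambda$. By construction,
\begin{equation}\label{good}
\mu_{t_i}([z-\ell,z+\ell])\lesssim\kappa'\ell\qquad\text{for } z\notin\Omega_i,\ \ell\ge\lambda/Z .
\end{equation}

For $y\in\Gamma$ we define a random piecewise constant path $Y_t$, the \emph{forward corner}. It starts at $y$, and at each successive $t_i$ it makes two moves.
\begin{itemize}
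\item If $|Y-y|>\zeta\lambda$, it is \emph{reset} to $y$.
\item If it now lies in a component $H=(z_-,z_+)$ of $\Omega_i$, it \emph{jumps} to $z_-$ or $z_+$, with the probabilities that preserve its mean.
\end{itemize}
The \emph{backward corner} is defined in the same way with time reversed. Both satisfy $|Y_t-y|\le2\zeta\lambda$, and \eqref{good} holds for $\mu_t$ and $z=Y_t$ between the partition times.

Let $V$ be the expected sum of the squares of the jumps. A jump raises the expectation of $(Y-y)^2$ by its variance, and a reset lowers $(Y-y)^2$ by at least $(\zeta\lambda)^2$. Hence
\begin{equation}\label{resets}
\mathbb E(\text{number of resets})\le V/(\zeta\lambda)^2 .
\end{equation}
For $\ell\le\lambda$, follow the path and start a new time interval whenever it is reset or has moved by more than $\ell$ from its value at the start of the current interval. By \eqref{resets} and the orthogonality of martingale increments, the number $N_\ell$ of intervals satisfies
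\begin{equation}\label{count}
\ell^2\,\mathbb EN_\ell\lesssim\lambda^2+\zeta^{-2}V .
\end{equation}

A jump from $z\in H$ changes $\mathbb E(p-Y)_+$ by a tent function $\vartheta\ge0$ supported on $H$. If $h$ is its height, the variance of the jump is $h|H|$. Let $\pi$ be smooth at scale $\lambda$, equal to $1$ on $2\Gamma$, and supported in $3\Gamma$. We claim that at time $t_i$,
\begin{equation}\label{tent}
\int\vartheta\,d\mu_{t_i}\ge\frac{\kappa'h|H|}{81},\qquad\Big|\int\Sigma\;\overline{\pi v}\;\vartheta v\Big|\la\kappa'h|H|\,\|\Sigma\|_* .
\end{equation}
Indeed, consider the maximal heavy intervals $A$ whose triples meet the middle third of $H$. Their total length is at least $|H|/9$. Each is at distance at least $\max(|A|,|H|/3-2|A|)\ge|H|/9$ from the ends of $H$, so $\vartheta\ge h/9$ on it. This gives the first bound.

For the second bound we apply \eqref{good} at an end of $H$. The part of $\pi v$ with spectrum in $3H$ contributes a function of $L^1$ norm $O(\kappa'h|H|)$. The part with spectrum at distance $\sim\ell\ge|H|$ from $H$ contributes $\partial_1J$, where by Lemma \ref{wt}(3) and Bernstein's inequality,
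\[
\|J\|_{L^\infty_{x_1}L^1_{x'}}\la\ell^{-1}\,(\kappa'\ell^2)^{1/2}\,h\,(\kappa'|H|^2)^{1/2}=\kappa'h|H| .
\]
There are $O(L)$ such scales, so \eqref{tent} follows.

\emph{Step 4: the quadratic variation.} Define $\tilde a^+_t=\int a''(y)\,\mathbb E(p-Y_t)_+dy$, using forward corners where $a''>0$ and backward corners where $a''<0$. Define $\tilde a_t^-$ with the opposite choice. To the right of $2\Gamma$, each $\tilde a^\pm_t$ equals a constant $1+O(\zeta)$, which changes only through resets. Let $a_t^\pm$ be $\tilde a_t^\pm$ divided by this constant. Then $d_t^\pm=a_t^\pm-a$ is supported in $2\Gamma$ and satisfies the hypotheses of Lemma \ref{wt}(2) and (4).

Let $\mathbb V$ be the integral of $V$ against the measure $\lambda|a''(y)|dy$, which has mass $O(1)$, summed over both kinds of corner. Let $\mathbb X$ be obtained in the same way from
\[
\lambda^{-1}\,\mathbb E\sum_{\lambda/Z\le\ell<\lambda}\ell\int_I\fb_\ell^{C(n)+1}(Y_t)\,dt .
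\]

As $t$ increases through $t_i$, the function $\pm a_t^\pm$ changes by a positive superposition of tents plus a term due to resets. The reset terms are supported in $2\Gamma$, and by \eqref{resets} their $BV$ norms sum to $O(\mathbb V/(\zeta\lambda^2))$. Their integrals against $\mu_{t_i}$ therefore sum to $O(\kappa'\mathbb V/(C_1\lambda))$. Let
\[
r^\pm=\re(\overline{\pi v}\;d_t^\pm v),
\]
and let $S^\pm$ be the part of $\partial_tr^\pm$ concentrated at the times $t_i$, including the endpoints. For $C_1$ large, \eqref{tent} gives
\begin{equation}\label{jumps}
\pm\iint S^\pm\gtrsim\kappa'\mathbb V/\lambda,\qquad[S^\pm]\la\kappa'\mathbb V/\lambda .
\end{equation}

Let $J^\pm=\re(\overline{D\pi v}\,d_t^\pm v+\overline{\pi v}\,Dd_t^\pm v)$. By Lemma \ref{wt}(1) and (2), the pair $(r^\pm,J^\pm)$ satisfies \eqref{rJ}. From \eqref{veq}, \eqref{loc} and (H1),
\begin{equation}\label{ident}
\partial_tr^\pm+\dv J^\pm\equiv\SS(a_t^\pm)-\SS(a)+S^\pm+S_G^\pm,\qquad\|S_G^\pm\|_1\la\zeta^{1/2}\E .
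\end{equation}
By \eqref{corner}, $\SS(a_t^\pm)$ is $\equiv$ a function with $L^1_{t,x}$ norm $\la\mathbb X$. Subtract the two identities \eqref{ident}, so that $\SS(a)$ cancels, and integrate in space and time. Since $|\int r^\pm|\lesssim\zeta\kappa\lambda$, the first bound in \eqref{jumps} gives
\begin{equation}\label{Vbd}
\kappa'\mathbb V/\lambda\la\zeta\kappa\lambda+\mathbb X+\mathcal R,\qquad\text{where }\mathcal R=\int_I(\zeta^{1/2}\E+\fF+\epsilon_n).
\end{equation}

\emph{Step 5: the interaction across the corners.} Fix $\ell<\lambda$ and one of the $N_\ell$ time intervals, and let $z$ be the starting value of $Y$ on it. By \eqref{good} and the lightness of $(c,\lambda)$, the pair $(z,\ell)$ is $(CL^{2n+1}\kappa',2n+1)$-light on this interval. Since $CL^{2n+1}\kappa'\le\kappa_{2n+1}$, we may apply $(\mathbf B_n)$ there. As $|Y_t-z|\le\ell$,
\[
\fb_\ell^{C(n)+1}(Y_t)\le\fb_\ell^{C(n)+2}(z),\qquad\fF_\ell^{C(n)}(z)\le\fF+\sum_{\ell\le\ell'<\lambda}\fb_{\ell'}^{C(n)+1}(Y_t).
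\]
Sum over the time intervals, multiply by $\ell/\lambda$, sum over $\ell$, and average. With \eqref{count} we get
\begin{equation}\label{Xbd}
\mathbb X\la\kappa'^2\lambda+\kappa'^2\zeta^{-2}\mathbb V/\lambda+\kappa'\mathbb X+\mathcal R .
\end{equation}
Both $\mathbb X$ and $\mathbb V$ are finite, and $\kappa\le\zeta^8$. So \eqref{Vbd} and \eqref{Xbd} imply
\[
\mathbb X+\kappa'\mathbb V/\lambda\la\zeta\kappa\lambda+\mathcal R .
\]
By \eqref{jumps}, either identity \eqref{ident} is now the required decomposition of $\SS(a)$.
\end{proof}

\subsection{Two consequences}
Let $\mathcal Y(\lambda)=\sup_c\int_I\fF_\lambda^{C_0}(c)\,dt$, with $c_0,n_0,C_0$ as in Proposition \ref{key}.

\begin{lem}\label{Y}\
\begin{enumerate}[label=(\arabic*)]
\item If $\int\rho_\R\le\mu$ on $I$, $\mu/\lambda\le\delta^{c_0}$ and $\lambda\ge L^{n_0}\eta_0$, then
$\mathcal Y(\lambda)\la\frac\mu\lambda\big(\mu+\int_I\E\big)+Z^{-1}|I|$.
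\item If there are no sinks and $\|v_{\{|p|\ge\ell\}}\|_2^2\lesssim M\ell^{-2}$ for $\ell\ge\delta^{-c_0}$, then
$\mathcal Y(\lambda)\la M\lambda^{-3}+Z^{-1}|I|$ for $\lambda\ge\delta^{-3c_0/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The scales $\ell>Z$ contribute $\la Z^{-2}|I|$. For (1), apply $(\mathbf B_{N_0})$ at each $\ell\in[\lambda,Z]$ with $\kappa=\mu/\ell$, sum, and absorb the term $(\mu/\lambda)\mathcal Y(\lambda)$.

For (2), cut the intervals in the definition of $\fb_\ell^{C_0}(c)$ into pieces of length $\ell'=\ell L^{-n_0-1}$. In each pair, one piece is at distance $\gtrsim\ell$ from the origin. That piece is light with $\kappa\ell'\lesssim M\ell^{-2}$, and the other is light with $\kappa\ell'\lesssim1$. Proposition \ref{key} and Lemma \ref{mor}, summed over $\ell$, give
\[
\mathcal Y(\lambda)\la M\lambda^{-3}+Z^{-1}|I|+(\lambda^{-1}+\zeta^{1/2})\,\mathcal Y(\lambda L^{-n_0-1}).
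\]
Iterate a fixed number of times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
We may assume that $a$ is real. By Radon inversion,
\begin{equation}\label{radon}
a(\xi)=\int_{S^2}a_e(\xi\cdot e)\,de,\qquad a_e(p)=-\frac1{8\pi^2}\,\partial_p^2\int_{\xi\cdot e=p}a .
\end{equation}
Each $a_e$ equals $(\psi+a_e/4)^2-(\psi-a_e/4)^2$, where $\psi$ is a cutoff equal to $1$ on its support. The conservation laws give $\|u\|_{H^1}\lesssim\delta$, and by \eqref{trunc}, $v=u$ solves \eqref{veq} without sinks. Apply Proposition \ref{key} and Lemma \ref{Y}(1) with $\lambda\sim1$ and $c_0=1$, and integrate in space and time. The change in question is $\la\zeta^{1/2}\delta^2+\delta^4$.
\end{proof}

\section{Propagation of the radiation}\label{sec prop}

We return to the setting of \eqref{boot}.

\subsection{High frequencies}
For real multipliers $a_i$ and $a=\sum\pm a_i^2$,
\begin{equation}\label{order}
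\sum\pm a_i\Phi_ja_i=\tfrac12(a\Phi_j+\Phi_ja)-\tfrac12\sum\pm[a_i,[a_i,\Phi_j]] .
\end{equation}
Suppose all derivatives of $a_i$ of positive order are $\la1$. Then the double commutator has norm $\la\tau^{-2}$ and is negligible near the solitons, where $\Phi_j$ is constant. Its matrix element between $u$ and $\phi u$ is therefore $\la M\tau^{-2}$.

\begin{proof}[Proof of Proposition \ref{high}]
Use Section \ref{sec self} with $v=u$, no sinks, and $c_0=\gamma/2$. For $B=[-\Lambda/4,\Lambda/4]$ and $\Lambda$ large, the $j$-th soliton gives $(\kk*\rho_B)(x_1)\gtrsim\varrho_j(x)$. So Lemma \ref{Y}(2) implies, for every $e$,
\begin{equation}\label{slab}
\int_I\|u_{\{\Lambda\le|p|\le2\Lambda\}}\|_{\varrho_j}^2\la M\Lambda^{-3},\qquad\delta^{-\gamma}\lesssim\Lambda\lesssim Z^{1/4}.
\end{equation}
Using three orthogonal directions and summing over $\Lambda$ proves \eqref{high1} for frequencies below $\Lambda=Z^{1/4}$. Since $\|\phi u\|_{H^1}\lesssim1$, local smoothing \cite{CS} gives $\int\|\langle x-X_j\rangle^{-1}T_\Lambda u\|_2^2\lesssim\Lambda^{-1}$ on unit time intervals. By Cauchy--Schwarz, the remaining frequencies contribute $O(Z^{-1/8}\delta^{-K})$, which is less than $M/N$.

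For \eqref{high2}, the bounds $\|\nabla\phi\|_\infty+\|\nabla^2\phi\|_3\lesssim1$ give $\|[T_\Lambda,\phi]u\|_2\lesssim\Lambda^{-1}$. So the integrand is negligible when $N\sim Z^{1/10}$. It remains to compare consecutive dyadic values $\Lambda$ and $2\Lambda$ of $N$.

A radial function $F(|\xi|)$ is the mean over $e\in S^2$ of $(pF(|p|))'$ at $p=\xi\cdot e$. Hence the difference of the symbols $|T_\Lambda|^2$ and $|T_{2\Lambda}|^2$ is a mean of sums of $\la1$ terms $\pm\Lambda^2\alpha(\xi\cdot e)^2$. Here each $\alpha$ is adapted to a pair $(c,\Lambda L^{-n_0-1})$ with $|c|\sim\Lambda$, which is light with $\kappa\lambda\lesssim M\Lambda^{-2}$. By \eqref{order}, it suffices to estimate $\Lambda^2\iint\Sigma n_\alpha$.

We have $\|\Sigma\|_*\lesssim1$ and $|\partial_{t,x}\Sigma|\lesssim\varrho_j$. Proposition \ref{key}, Lemma \ref{Y}(2), \eqref{slab} and \eqref{high1} give
\[
\Lambda^2\Big|\iint\Sigma n_\alpha\Big|\la(\zeta^{1/2}+\Lambda^{-1})M .
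\]
Summing over $O(L)$ scales proves \eqref{high2}. The last assertion is the case $\Sigma=1$, since $\|T_Nu(0)\|_2\lesssim\delta$.
\end{proof}

\subsection{Phase space observables}
Fix $j$. After a Galilean transformation we assume $\beta_j=0$. Write
\[
y=x-X_j,\qquad\X=\partial_t+2\xi\cdot\nabla_x,\qquad\langle b\rangle=\int\bar u\,\Op(b)u,
\]
where $\Op$ is the Weyl quantization.

We use pairs $(R,\eta)$ with $\eta=\delta^\gamma$ and $R=\eta^{-P}$, each up to a fixed power of $L$. Here $P$ is a large absolute constant. The exponents in $\eta^{-C}$ below do not depend on $P$, and those in $R^C$ are absolute. Let $\zeta$ and $n_0$ be given by Proposition \ref{key} with $c_0=1$. We take $\gamma>0$ so small that every $R^C$ that occurs is at most $\min(\zeta^{-1/4},\delta^{-\nu/4})$.

The fast matter outside the solitons is measured by
\[
\D_{R,\eta}=\frac M\tau+\sum_k\Big\||D-\beta_k|^{1/2}\chi\Big(\frac{|D-\beta_k|}\eta\Big)v_R\Big\|_{\varrho_k}^2+\sum_k\|T_{1/\eta}u\|_{\varrho_k}^2 .
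\]
We write $\D$ for $\D_{R,\eta}$, and $\D'$ for the same quantity with $R$ and $\eta$ divided by a large fixed power of $L$. Negligible terms are absorbed by the term $M/\tau$.

A symbol $b$ is \emph{tame} if it is supported where $|y|\gtrsim R$, $|\xi|\gtrsim\eta$ and $|x-X_k|\ge\eta\tau$ for $k\ne j$, and if
\[
|\partial_y^\alpha\partial_\xi^\beta b|\la\eta^{-C-|\alpha|-|\beta|}\langle\xi\rangle|y|^{-1-|\alpha|}.
\]
We use the calculus \cite[Sections 18.5--18.6]{Hor} for the metric $\eta^{-2}\big((R+|y|)^{-2}dy^2+d\xi^2\big)$. Each order in an expansion gains $(R\eta^2)^{-1}$, so products of operators with separated supports are negligible. A remainder in the calculus of tame symbols contributes at most $R^{-1/2}\D'$, because the symbol defining $\D'$ is elliptic on their support. In particular, for a real tame $b$ and $0\le A,A'\le\eta^{-C}$, the sharp G\aa rding inequality gives
\begin{equation}\label{gard}
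b\ge-A\frac{|\xi|}{|y|}-A'\frac{\langle\xi\rangle}\tau\quad\Longrightarrow\quad\langle b\rangle\ge-C(A+R^{-1/2})\D'-CA'\frac M\tau .
\end{equation}
For symbols satisfying the same conditions without the factor $\langle\xi\rangle/|y|$, the remainders are $O(R^{-1/2}M)$.

Let $V^0=-\|Q_{\omega_j}\|_2^2/(4\pi|y|)$, smoothly cut off near $y=0$ at a radius that is a small multiple of $R$. The next lemma compares the true potential with $V^0$.

\begin{lem}\label{pot}
Let $\psi,\psi'$ be bounded and smooth at scale $R$, with $\psi=0$ and $\psi'=1$ for $|y|\le cR$, and with one of them supported in $\{|y|\le R^C\}$. Let $U=\psi(\phi_{\psi'|u|^2}-V^0)$, $v=v_{cR}$ and $\mathsf P=\chi(|D|/\eta')$, where $\eta'=\eta L^{-C}$. Then
\[
\|\mathsf P(Uv)\|_{1/\varrho_j}^2\le R^CM\,\D' .
\]
\end{lem}

\begin{proof}
By \eqref{dec}, Newton's theorem and Hardy's inequality, $|U|\le R^C\sqrt M\varrho_j$. Split $U=U^{lo}+U^{hi}$ smoothly at frequency $\eta'/10$. The function $U^{lo}$ obeys the same bound, and $\mathsf P(U^{lo}v)$ involves only frequencies $\gtrsim\eta'$ of $v$. This part is acceptable.

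The factors $\psi$, $\psi'$ and $V^0$ have negligible content at frequencies $\gtrsim\eta'$. So in $U^{hi}$ we may drop $V^0$ and replace the Newton kernel by its part at frequencies $\gtrsim\eta'$, which is $O(|z|^{-1}\langle\eta'z\rangle^{-n})$ for every $n$. Up to negligible and rapidly decaying terms, $U^{hi}$ is then supported in $\{|y|\le2R^C\}$ and depends only on $v'=v_{R/L}$ there. If both factors in $|v'|^2$ have frequencies much smaller than $\eta'$, the contribution is negligible. Hardy's inequality bounds the other terms by
\[
\|U^{hi}\|_\infty\le R^C\|v'\|_{H^1}\sqrt{\D'} .
\]
Multiplying by $\|v\|_2\lesssim\sqrt M$ finishes the proof.
\end{proof}

\begin{prop}\label{transport}
Let $\Sigma(t,x)$ be real and supported where $R\lesssim|y|\le Z$ and $|x-X_k|\ge\eta\tau$ for $k\ne j$. Assume $|\partial^\alpha\Sigma|\la(\eta|y|)^{-|\alpha|}$ for all derivatives of order at most one in $t$. Let $a(p)$ be real, supported in $\{\eta\lesssim|p|\lesssim1/\eta\}$ and constant within distance $c\eta$ of each $\beta_k\cdot e$, with $|a^{(n)}|\lesssim\eta^{-1-n}$. Then $b=\Sigma\,a(\xi\cdot e)$ satisfies
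\[
\langle b\rangle(t)-\langle b\rangle(0)=\int_0^t\langle\X b\rangle+O\Big(R^{-1/2}\Big(M+\int_I\D'\Big)\Big).
\]
\end{prop}

\begin{proof}
Take $v=v_{cR}$ with $c$ so small that $v=u$ within distance $cR$ of $\supp\Sigma$. With $\chi_k=\chi_{k,cR}$, the function $v$ solves \eqref{veq} with
\[
G_k=[i\partial_t+\Delta,\chi_k]u+V_kv,\qquad V_k=\phi_{(1-\chi_k^2)|u|^2}.
\]
Let $\lambda$ be a small multiple of $\eta$, and set $b_k=\beta_k\cdot e$, $\eta_0=\lambda L^{-n_0}$ and $\mm=R^2M$.

We check the hypotheses. (H2) follows from \eqref{dec} and $\|\langle x-X_k\rangle G_k\|_2\lesssim R\sqrt M$. (H3) holds with $m_k=\int(1-\chi_k^2)|u|^2+\text{const}$, by the continuity equation and \eqref{massvar}. (H1) holds with $\E=R^C\D'$. Indeed, the commutator and the Coulomb part of $V_k$ have coefficients that are smooth at scale $R$ and bounded by $C\varrho_k$, so they change frequencies by less than $\eta_0/10$ up to negligible terms. The rest of $V_k$ is covered by Lemma \ref{pot} at the $k$-th soliton.

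Write $a=\eta^{-1}\sum\pm\alpha_i^2$ with $O(\eta^{-2})$ functions $\alpha_i$ adapted at scale $\lambda$, whose intervals $A^*$ lie in $\{|p|\gtrsim\eta\}$. All these pairs are light with $\kappa\lambda\lesssim\mm$. The operator $\mathcal A=\eta^{-1}\sum\pm\alpha_i\Sigma\alpha_i$ has principal symbol $b$, so $\int\bar v\mathcal Av=\langle b\rangle+O(R^{-1/2}M)$ and
\[
\frac d{dt}\int\bar v\mathcal Av=\langle\X b\rangle+O(R^{-1/2}\D')+\eta^{-1}\sum\pm\int\Sigma n_{\alpha_i}+2\sum_{k\ge1}\im\int\overline{\mathcal Av}\,G_k .
\]

We have $\|\Sigma\|_*\la\eta^{-1}$ and $|\partial_{t,x}\Sigma|\la\eta^{-1}\varrho_j$. Each $w$ satisfies $\|w\|_{\varrho_j}^2+\|\nabla w\|_{\varrho_j}^2\le R^C\D'$. By Proposition \ref{key} and Lemma \ref{Y}(1), the time integral of the terms with $n_{\alpha_i}$ is at most
\[
R^C(\zeta^{1/2}+M)\Big(M+\int_I\D'\Big).
\]

It remains to treat the terms with $G_k$. The commutators are supported away from $\Sigma$ and are negligible. For $k\ne j$, the potential $V_k$ is harmonic near $\supp\Sigma$ with gradient $O((\eta\tau)^{-2})$, so it contributes at most $\eta^{-C}M\tau^{-2}$. The commutator $[V^0,\mathcal A]$ contributes at most $R^{-1/2}\D'$. Finally, $V_j-V^0$ contributes at most $R^C\sqrt M\,\D'$ by Lemma \ref{pot}.
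\end{proof}

\subsection{Local decay and free streaming}

\begin{prop}\label{decay}
For each pair $(R,\eta)$ as above, $\int_I\D_{R,\eta}\,dt\la M$.
\end{prop}

\begin{proof}
Write $\hat y=y/|y|$ and $\hat\xi=\xi/|\xi|$. Let
\[
h(r)=\int_0^r\chi(4s/R)\frac{ds}s,\qquad a(p)=\chi(8p/\eta)\big(1-\chi(\eta p/4)\big).
\]
Then $\int_{S^2}e\,a(\xi\cdot e)de=a_0(|\xi|)\hat\xi$, where $a_0\ge0$ and $a_0\gtrsim1$ on $[\eta,4/\eta]$. Define
\[
b=\Phi_j\,h(|y|)\int(\hat y\cdot e)\,a(\xi\cdot e)\,de,
\]
omitting those $e$ for which $|\beta_k\cdot e|\le\eta$ for some $k\ne j$. The omitted set has measure $O(\eta)$, since the velocities are distinct. Proposition \ref{transport} applies for each remaining $e$. We have
\[
\hat\xi\cdot\nabla_y\big(h\,\hat y\cdot\hat\xi\big)=h'(\hat y\cdot\hat\xi)^2+\frac h{|y|}\big(1-(\hat y\cdot\hat\xi)^2\big),
\]
which is nonnegative, and is $\gtrsim1/|y|$ for $|y|\ge R$. Since $|\dot X_j|\lesssim\sqrt M$, it follows that
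\[
\X b\ge c\,\Phi_j\,\chi^2\Big(\frac{|y|}R\Big)\chi^2\Big(\frac{|\xi|}\eta\Big)\Big(1-\chi\Big(\frac{\eta|\xi|}2\Big)\Big)\frac{|\xi|}{|y|}-CL\Big(\eta\frac{|\xi|}{|y|}+\frac{\langle\xi\rangle}\tau\Big).
\]
The first symbol on the right controls the $j$-th term of $\D$, except in two regions. The region $|y|\gtrsim\tau$ contributes $O(M/\tau)$, and the region $|\xi|\ge2/\eta$ is covered by \eqref{high1}. Since $|\langle b\rangle|\la M$, applying \eqref{gard} and summing over $j$ gives
\[
\int_I\D\la M+\eta\int_I\D' .
\]
The quantity $\D'$ is of the same form as $\D$, and both are $O(1)$. So we may conclude by iterating a fixed number of times.
\end{proof}

We can now treat general functions of the momentum.

\begin{prop}\label{stream}
There is a large absolute constant $P_1$ such that the following holds. Let $\Theta$ be a sufficiently small positive power of $\delta^{-1}$, and let $R=\Theta^{P_1}$. Let $a(\xi)$ be real and supported in $\{\Theta^{-1}\le|\xi|\le\Theta\}$, with $|\partial^\beta a|\lesssim\Theta^{1+|\beta|}$. Let $\Sigma$ be as in Proposition \ref{transport} with $\Theta^{-1}$ in place of $\eta$, and assume $|\partial_t\Sigma|\lesssim\Theta\sqrt M/|y|+1/\tau$. Then $b=\Sigma a$ satisfies
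\[
\langle b\rangle(t)-\langle b\rangle(0)=\int_0^t\langle\X b\rangle+O(\Theta^{-10}M).
\]
\end{prop}

\begin{proof}
Let $\eta=R^{-1/P}$. The profiles in \eqref{radon} are supported in $\{|p|\le\Theta\}$ and satisfy $|a_e^{(n)}|\lesssim\Theta^{C+n}$. Moreover $\int a_e(0)de=a(0)=0$. Put
\[
\varphi_e(p)=\int_0^p\prod_k\chi\Big(\frac{|q-\beta_k\cdot e|}\eta\Big)dq,\qquad
\tilde a_e(p)=\big(a_e(\varphi_e(p))-a_e(0)\big)\big(1-\chi(\eta|p|/4)\big).
\]
Proposition \ref{transport} applies to each $\tilde a_e$. Together with Proposition \ref{decay}, it proves the claim for $\tilde a=\int\tilde a_e(\xi\cdot e)de$ in place of $a$.

The difference $\tilde a-a$ vanishes for $|\xi|\le\eta$. Since $|\varphi_e(p)-p|\lesssim\eta$, it is $O(\Theta^C\eta)$ for $|\xi|\le4/\eta$, and it is $O(\Theta^C\eta|\xi|)$ for larger $|\xi|$. By \eqref{gard}, \eqref{high1} and Proposition \ref{decay}, it changes each term of the identity by $\la\Theta^C\eta M$. This is $O(\Theta^{-10}M)$ if $P_1$ is large.
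\end{proof}

\section{Control of the local energy}\label{sec energy}

We stay in the frame $\beta_j=0$. Let $N$ be a positive power of $\delta^{-1}$, and set
\[
\Theta_1=N^4,\qquad R_1=\Theta_1^{P_1},\qquad\theta=R_1^{-6},\qquad\Theta_2=\theta^{-2},\qquad R_2=\Theta_2^{P_1}.
\]
The power is so small that Section \ref{sec prop} applies at both radii. In this section $\D'$ is the sum of the corresponding quantities for $R_1$ and $R_2$, so $\int_I\D'\la M$. Define
\[
f_N(\xi)=|\xi|^2\big(1-\chi^2(|\xi|/N)\big),\qquad g=f_N-f_{1/N},\qquad\chi_1=\chi^2(|y|/R_1).
\]
Then $0\le g\le4N^2$, and $g$ is supported in $\{1/N\le|\xi|\le2N\}$. Let $\psi=\psi(\hat y\cdot\hat\xi)$ be smooth and nonincreasing, equal to $1$ below $-N^{-3}$ and to $0$ above $0$. The symbol
\[
q=-2g\psi\,\xi\cdot\nabla\chi_1\ge0
\]
measures the flux of energy carried toward the soliton by fast matter.

\subsection{The incoming flux}

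\begin{prop}\label{incoming}
For $t\in I$, we have $\int_0^t\langle q\rangle\lesssim M/N$.
\end{prop}

\begin{proof}
Let $\mathbf L=y\times D$, and let $\Pi$ be the projection onto spherical harmonics about $X_j$ of degree at most $R_1^2$. It commutes with the quantization of every rotation invariant symbol.

\emph{Step 1: passage to the radius $R_2$.} On $\supp q$ we have $|y\times\xi|\le4NR_1$. Since $\|(1-\Pi)f\|_2\le R_1^{-2}\|\mathbf Lf\|_2$,
\[
\langle q\rangle=\int\bar u\,\Pi\Op(q)u+O(R_1^{-1/2}\D').
\]
Let $\chi_2=\chi(|y|/2R_2)$ and $b=g\psi\chi_1(1-\chi_2)$. Since $\hat y\cdot\hat\xi$ increases along straight lines,
\[
2\xi\cdot\nabla_yb\le-q+q_2,\qquad\text{where } q_2=-2g\psi\,\xi\cdot\nabla\chi_2 .
\]

Differentiate $\int\bar u\,\Pi\Op(b)u$ in time, using the equation in the variable $y$. The Laplacian and $V^0$ commute with $\Pi$, and $[V^0,\Op(b)]$ contributes $O(R_1^{-1/2}\D')$. The remaining term $(\phi-V^0-\dot X_j\cdot D)u$ is paired with $\Pi\Op(b)u$. Up to negligible errors, the latter lives in $\{R_1/2\le|y|\le8R_2\}$ and $\{1/2N\le|\xi|\le4N\}$. By Lemma \ref{pot} and \eqref{dec}, this pairing is at most $R_2^C\sqrt M\,\D'$.

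Now apply the sharp G\aa rding inequality to $\Pi u$. Its errors are bounded as for $u$, because they can be localized by rotation invariant cutoffs. The initial value of the observable is $O(N^2\delta^2)$, and its final value is at least $-CR_1^{-1/2}M$. Hence
\[
\int_0^t\langle q\rangle\la R_1^{-1/2}M+\int_I(NR_2\D')^{1/2}\,\|\Pi\Op(q_2)u\|_2 .
\]
By Cauchy--Schwarz, it suffices to prove
\begin{equation}\label{goal}
\int_IR_2\|\Pi\Op(q_2)u\|_2^2\la M/R_1 .
\end{equation}
Without $\Pi$, the integrand is $O(N^7\D')$.

\emph{Step 2: waves coming from the other solitons.} By \eqref{sep} and \eqref{dec}, the direction of $X_k(t)-X_j(t)$ stays within $O(\sqrt M)$ of a fixed great circle. Let $\mathcal C$ be the union of these $m-1$ circles. Let $\chi_{\mathcal C}(\hat y)$ be a cutoff equal to $1$ within distance $100\theta$ of $\mathcal C$, with support of area $O(\theta)$. Computing the Hilbert--Schmidt norm on the sphere gives
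\[
\|\Pi\chi_{\mathcal C}\|^2\lesssim R_1^4\theta=R_1^{-2}.
\]
So $\chi_{\mathcal C}\Op(q_2)u$ is acceptable in \eqref{goal}.

\emph{Step 3: waves that are not radial.} Split $(1-\chi_{\mathcal C})q_2=q_3+q_4$ smoothly, so that the angle between $y$ and $-\xi$ is at least $\theta$ on $\supp q_3$ and at most $2\theta$ on $\supp q_4$. Since $y\cdot\xi\le0$ on $\supp q_2$, we have $|y\times\xi|\gtrsim\theta R_2/N$ on $\supp q_3$. Write
\[
q_3=(y\times\xi)\cdot\frac{(y\times\xi)\,q_3}{|y\times\xi|^2}.
\]
Since $\|\Pi\mathbf L\|\lesssim R_1^2$, the symbol calculus gives $R_2\|\Pi\Op(q_3)u\|_2^2\le R_2^{-1/2}\D'$, which is acceptable.

\emph{Step 4: the remaining waves come from the data.} Let $\omega\in S^2$ be at distance at least $50\theta$ from $\mathcal C$. Put
\[
\Sigma_\omega=\chi_*(|y|/R_2)\,\Big(1-\chi\Big(\frac{\angle(y,\omega)}{10\theta}\Big)\Big),
\]
where $\chi_*$ is smooth and nondecreasing, $\chi_*=0$ on $[0,1]$, $\chi_*'>0$ on $[2,4]$, and $\chi_*=1$ on $[5,\infty)$. Let $a_\omega\ge0$ equal $1$ on $\{1/N\le|\xi|\le2N,\ \angle(-\xi,\omega)\le4\theta\}$ and be supported in $\{1/2N\le|\xi|\le4N,\ \angle(-\xi,\omega)\le5\theta\}$.

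The support of $\Sigma_\omega$ is at distance $\gtrsim\theta\tau$ from the other solitons. Cutting it off at $|y|\sim Z$ produces negligible terms, so Proposition \ref{stream} applies to $\Sigma_\omega a_\omega$ with $\Theta=\Theta_2$. For $\xi\in\supp a_\omega$, motion in the direction $\xi$ decreases both factors of $\Sigma_\omega$ on its support. Thus
\[
p_\omega=-2a_\omega\,\xi\cdot\nabla\Sigma_\omega\ge0 .
\]
The term $a_\omega\partial_t\Sigma_\omega$ contributes $O(R_2^{-1/2}\D')$ by \eqref{gard}. The initial value of $\langle\Sigma_\omega a_\omega\rangle$ is $O(\delta^2)$, and its final value is at least $-CR_2^{-1/2}M$. Therefore
\[
\int_I\langle p_\omega\rangle\lesssim\delta^2+\Theta_2^{-10}M\lesssim\Theta_2^{-10}M .
\]
Let $\omega$ run over a $\theta$-net of such directions, with $O(\Theta_2)$ points. Then $R_2q_4^2\lesssim N^7\sum_\omega p_\omega$ pointwise. By \eqref{gard},
\[
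\int_IR_2\|\Op(q_4)u\|_2^2\la\big(N^7\Theta_2^{-9}+R_2^{-1/2}\big)M .
\]
This completes the proof of \eqref{goal}.
\end{proof}

\subsection{The energy balance}

\begin{proof}[Proof of Proposition \ref{energy}]
Let $\rho=|u|^2$ and $\mathbf j=2\im(\bar u\nabla u)$. Define the local potential energy by
\[
\mathcal P=\frac12\int\Phi_j\,\rho\,(W_t*\rho),\qquad W_t(z)=-\frac{1-\chi(10^3|z|/c_*\tau)}{4\pi|z|}.
\]
By the continuity equation,
\[
\dot{\mathcal P}=\frac12\iint\big(\Phi_j(x)+\Phi_j(z)\big)\,\mathbf j(x)\cdot\nabla W_t(x-z)\,\rho(z)+\text{terms with }\partial_{t,x}\Phi_j\text{ or }\partial_tW_t .
\]
In the terms with $\partial_{t,x}\Phi_j$, both points are far from all solitons, so these terms are $O(M^2/\tau)$. The same is true of the error made by replacing $\Phi_j(z)$ with $\Phi_j(x)$. The term with $\partial_tW_t$ is $O(M/\tau^2)$. Replacing $W_t*\rho$ with $\phi$ costs $O(\sqrt M/\tau^2)$, because $\|\Phi_j\mathbf j\|_1\lesssim\sqrt M$ in this frame. Hence
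\begin{equation}\label{Pdot}
\mathcal P(t)-\mathcal P(0)=\int_0^t\!\!\int\Phi_j\,\mathbf j\cdot\nabla\phi+O(M^{1+}).
\end{equation}

On the other hand, $2\im\int\Phi_j\nabla\bar u\cdot\nabla(\phi u)=-\int\Phi_j\,\mathbf j\cdot\nabla\phi$. As in \eqref{order}, the operators $\Op(\Phi_jf_N)$ and $D\cdot\Phi_jD-T_N\cdot\Phi_jT_N$ differ by an operator of norm $O(\tau^{-2})$ that is negligible near the solitons. So \eqref{high2} and \eqref{Pdot} give
\[
\big[\langle\Phi_jf_N\rangle+\mathcal P\big]_0^t=\int_0^t\langle f_N\X\Phi_j\rangle+O(M^{1+}).
\]
Subtract the identity of Proposition \ref{stream} for $\Phi_j\chi_1g$, with $\Theta=\Theta_1$. The quantity
\[
\mathcal H=\langle(1-\chi_1)f_N\rangle+\langle\Phi_j\chi_1f_{1/N}\rangle+\mathcal P
\]
then satisfies
\[
\mathcal H(t)-\mathcal H(0)=\int_0^t\langle f_{1/N}\X\Phi_j\rangle-\int_0^t\langle g\,\X\chi_1\rangle+O(M^{1+}).
\]
The first integral is $\la M/N^2$, since $f_{1/N}\le4N^{-2}$. By the choice of $\psi$,
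\[
-g\,\X\chi_1\le q+CN^{-1}|\xi|/|y| .
\]
So \eqref{gard} and Propositions \ref{decay} and \ref{incoming} give $\mathcal H(t)\le\mathcal H(0)+O(M^{1+})$.

It remains to compare $\mathcal H$ with $E(u_j)$. We have $\langle\Phi_j\chi_1f_{1/N}\rangle=O(M/N^2)$. By the symbol calculus and Proposition \ref{high},
\[
\langle(1-\chi_1)f_N\rangle=\|\nabla u_j\|_2^2-\|T_Nu_j\|_2^2+O(M/R_1)=\|\nabla u_j\|_2^2+O(M^{1+}).
\]
Finally, the matter in $\{R_1\le|y|\le c_*\tau/10\}$ has mass $O(M)$, and the potential there is $O(R_1^{-1}+\sqrt M)$. Thus $\mathcal P=\frac12\int\phi_{|u_j|^2}|u_j|^2+O(M^{1+})$, and so $\mathcal H=E(u_j)+O(M^{1+})$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
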